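# A first-order criterion for inner vector fields on proper Lie groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the kernel of the map from vector fields on a separated differentiable stack to stratified vector fields on its orbit space. A multiplicative vector field on a proper Lie groupoid is inner if and only if its base field is inner to first order at every point. This gives a necessary and sufficient condition, in terms of normal representations, for the isomorphism stated by de Melo, Herrera-Carmona and Valencia, which fails in general. We also extend their covering isotopy theorem to a covering homotopy theorem for all separated stacks.

## 1. Introduction

Let $G\rightrightarrows M$ be a proper Lie groupoid with Lie algebroid $A$, anchor $\rho$ and orbit map $\pi:M\to X$. Let $\mathfrak X_m(G)$ be the Lie algebra of multiplicative vector fields $(\xi,v)$, and put $\delta(a)=(a^r-a^l,\rho(a))$ for $a\in\Gamma(A)$. The vector fields on the stack are $\mathfrak X([M/G])=\mathfrak X_m(G)/\operatorname{im}\delta$. Let $\mathfrak X^\infty(X)$ be the Lie algebra of strata-preserving derivations of $C^\infty(X)$.

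### Previous results

The main theorem of de Melo, Herrera-Carmona and Valencia [MHV, Theorem A] states that
$$0\to\operatorname{im}\delta\to\mathfrak X_m(G)\xrightarrow{\pi_*}\mathfrak X^\infty(X)\to0\tag{1}$$
is exact. Surjectivity of $\pi_*$, which they deduce from Schwarz's lifting theorem [S2], is correct, and we use it.

Exactness in the middle is false in general. Let $Sp(1)$ act on $\mathbb H$ by left multiplication. The field $w\mapsto wi$ is invariant and tangent to the orbits. If $wi=a(w)w$ with $a$ smooth, differentiating at $0$ gives $wi=a(0)w$ for all $w$, which is impossible. The proof of [MHV, Proposition 3.3] treats a field tangent to the source fibres as right-invariant.

The following was known about the kernel.

* Crainic, Mestre and Struchiner [CMS] proved that $(\xi,v)\in\operatorname{im}\delta$ if and only if $v\in\rho(\Gamma(A))$. This leaves the problem of solving $\rho(a)=v$ smoothly across singular orbits.
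* Dixmier [Di] solved that problem for adjoint representations. Schwarz [S2] studied it for other representations under additional hypotheses, such as finite principal isotropy. The exceptional role of $Sp(1)$ acting on $\mathbb H$ already appears there.
* Lerman [Le] gave a necessary condition on linearizations for proper actions, and observed that free actions have no obstruction.

The smooth covering homotopy theorem is due to Schwarz [S2] for compact group actions and to Kankaanrinta [Ka] for proper actions. For groupoids, [MHV, Theorem C] treats isotopies of embeddings when the target has a proper orbit map.

### New results

Write the normal representation of $G_x$ as $\nu_x=E_x\oplus W_x$, where $E_x$ is the fixed subspace and $W_x$ is its invariant complement. The stratum through $x$ has codimension $\dim W_x$ in $M$. Its image has codimension $\kappa(x)=\dim(W_x/G_x)$ in $X$.

Let $\bar{\mathfrak g}_x\subset\operatorname{End}(\nu_x)$ be the image of the isotropy algebra, and define
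$$\mathfrak v_x=\{J\in\operatorname{End}_{G_x}(\nu_x): Jw\in\mathfrak g_xw\text{ for all }w\},\qquad \mathfrak c_x=\mathfrak v_x/(\mathfrak v_x\cap\bar{\mathfrak g}_x).$$
For $(\xi,v)\in\ker\pi_*$, choose $a\in\Gamma(A)$ such that $v-\rho(a)$ vanishes at $x$. The linearization of $v-\rho(a)$ on $\nu_x$, taken modulo $\bar{\mathfrak g}_x$, is the *residue* $\operatorname{res}_x(v)$. We check in §4 that it is a well-defined element of $\mathfrak c_x$.

Call $v$ *inner* if $v\in\rho(\Gamma(A))$. Call it *inner to first order* if at each point it has the same 1-jet as some inner field.

**Theorem 1.** Let $G$ be any proper Lie groupoid.

(a) A multiplicative field $(\xi,v)$ lies in $\operatorname{im}\delta$ if and only if $v$ is inner to first order.

(b) The sequence
$$0\to\operatorname{im}\delta\to\ker\pi_*\xrightarrow{\operatorname{res}}\prod_{x\in M}\mathfrak c_x$$
is exact, and each individual map $\operatorname{res}_x:\ker\pi_*\to\mathfrak c_x$ is onto.

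(c) The map $\mathfrak X([M/G])\to\mathfrak X^\infty(X)$ is an isomorphism if and only if $\mathfrak c_x=0$ for all $x$.

**Theorem 2.** (a) The sequence (1) is exact under the condition
$$\text{there is no }x\text{ with }\kappa(x)=1\text{ and }\dim W_x\in\{4,6,8,\dots\}.\tag{$*$}$$
In particular, it is exact if $X$ has no codimension-one stratum, or if all isotropy algebras are abelian.

(b) For every $r\ge1$ there is a linear action of a compact group for which $\mathfrak c_x\neq0$ at exactly one point, and this point has $\kappa(x)=r$. Thus Theorem 1(c) cannot be restricted to strata of bounded codimension.

Call a smooth map of orbit spaces *normally transverse* if it maps each stratum into a stratum of the same codimension and induces isomorphisms of Zariski normal spaces. The Zariski normal space is the Zariski tangent space modulo the tangent space of the stratum. The codimension condition holds for maps that preserve normal types, as in [S2].

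**Theorem 3.** Let $G\rightrightarrows M$ and $G'\rightrightarrows M'$ be any proper Lie groupoids, with orbit spaces $X$ and $X'$. Let $\psi:[M/G]\to[M'/G']$ be a morphism and $I\ni0$ an open interval. Let $F:I\times X\to X'$ be smooth, with $F_0$ induced by $\psi$ and every $F_t$ normally transverse.

(a) There is a morphism $\Psi:I\times[M/G]\to[M'/G']$ that induces $F$ and satisfies $\Psi_0\cong\psi$.

(b) If $\psi$ is a groupoid morphism and $M'\to X'$ is proper, then $\Psi$ can be taken to be a groupoid morphism $I\times G\to G'$ with $\Psi_0=\psi$.

(c) If $\psi$ is an isomorphism of stacks and each $F_t$ is a stratified diffeomorphism, then each $\Psi_t$ can be taken to be an isomorphism of stacks.

Part (a) needs neither the embedding nor the properness hypothesis of [MHV, Theorem C]. Part (b) gives strict lifts without the embedding hypothesis.

The main work is Theorem 4 below, which concerns arbitrary representations of compact groups. Reduction to a fixed subspace and the use of depth are ideas from [S2]. The new ingredient is an explicit description of the kernel of the anchor, which yields a vanishing theorem for its local cohomology.

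## 2. Results used

Throughout, $K$ is a compact Lie group and $V$ is a real orthogonal representation. We use the slice and principal orbit theorems, partitions of unity on orbit spaces, and the following results.

**(T1)** [PPT, Corollary 3.11] Near $x$, a proper groupoid is isomorphic to $(G_x\ltimes D)\times\operatorname{Pair}(O)$. Here $D$ is a ball in $\nu_x$, $O$ is a ball in the orbit, and $x=(0,o_0)$.

**(T2)** Smooth invariants on $V$ are smooth functions of generators of $\mathbb R[V]^K$ [S1]. Smooth equivariant maps between representations are generated, over the smooth invariants, by polynomial ones [Po]. Strata-preserving derivations on the orbit space of a $K$-manifold lift to invariant vector fields [S2].

**(T3)** [Ma, Chapter VI] A smooth vector-valued function belongs to the $C^\infty$-module generated by finitely many analytic ones if it does so formally at every point.

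**(T4)** If $H$ is a principal isotropy group with normalizer $N$, restriction gives $\mathbb R[V]^K\cong\mathbb R[V^H]^N$ [LR]. The ring $\mathbb R[V]^K$ is Cohen–Macaulay [HR].

**(T5)** (Montgomery–Samelson, Borel; see [Be, 7.13].) The table lists the compact connected linear groups transitive on a sphere of positive dimension. It also gives the fixed space of the stabilizer of a unit vector $w_0$.

| Group | Fixed space |
|---|---|
| $SO(m)$ with $m\ge3$, $G_2$, $Spin(7)$, $Spin(9)$, $Sp(m)Sp(1)$ | $w_0\mathbb R$ |
| $U(m)$, $SU(m)$ with $m\ge3$, $Sp(m)U(1)$ | $w_0\mathbb C$ |
| $Sp(m)$ | $w_0\mathbb H$ |

The stabilizer algebra has nonzero centre only for $SO(3)$, and for $U(m)$ and $Sp(m)U(1)$ with $m\geq 2$. (Note that $Sp(1)U(1)=U(2)$.) In these cases the centre is a line.

**(T6)** [DK, PT] If $K$ is connected and $\dim V/K=2$, the representation is polar. Restriction to a suitable plane identifies the orbit space and the invariants with those of a finite reflection group.

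## 3. Homogeneous fields that are inner away from the origin

Put $S=\mathbb R[V]$, $R=S^K$ and $n=\dim R=\dim V/K$. Let $\mathfrak m$ be the ideal of invariants vanishing at $0$. Define
$$\mathcal A=(S\otimes\mathfrak k)^K,\qquad\mathcal T=(S\otimes V)^K,\qquad\rho:\mathcal A\to\mathcal T,\quad\rho(a)(v)=a(v)v.$$
For $y\in V$ we regard $\nu_y=E_y\oplus W_y$ as the subspace $(\mathfrak ky)^\perp$. Thus $y\in E_y$.

**Theorem 4.** Let $\eta\in\mathcal T$ be homogeneous of degree $d$. Suppose that $\eta(v)=a(v)v$ on $V\setminus0$ for some smooth $a:V\setminus0\to\mathfrak k$. If $d\ge2$, then $\eta\in\rho(\mathcal A)$. The same holds for $d=1$ if $K\ltimes V$ satisfies $(*)$.

### 3.1. Stable ideals

For $y\in V$, let $\mathfrak p_y\subset R$ be the ideal of invariants vanishing on $V^{K_y}$. By the slice theorem, these are also the invariants vanishing on $E_y$, or on the stratum near $y$. There are finitely many such ideals. Each is homogeneous and prime of height $\kappa(y)$. Each is stable under $\mathcal T$, because invariant fields are tangent to $V^{K_y}$.

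**Lemma 5.** Every minimal prime of a $\mathcal T$-stable ideal $\mathfrak a\subset R$ is $\mathfrak p_y$ for some real point $y\in V$.

*Proof.* Represent a complex zero of $\mathfrak a$ by a point $v\in V_{\mathbb C}$ with closed $K_{\mathbb C}$-orbit. Its stabilizer is reductive, so after moving $v$ in its orbit it equals $L_{\mathbb C}$ for a closed subgroup $L\subset K$.

For $u\in V^L_{\mathbb C}$, extend the regular map $gv\mapsto gu$ from the closed orbit to a polynomial map, and average over $K$. This shows that the fields in $\mathcal T_{\mathbb C}$, which are tangent to $V^L_{\mathbb C}$, span that space at $v$. All iterated derivatives of $f\in\mathfrak a$ along these fields vanish at $v$. Hence $f$ vanishes on $V^L_{\mathbb C}$.

Choose $y\in V^L$ near which the orbit type is constant in $V^L$. Then $V^{K_y}\subset V^L$, and $KV^{K_y}$ contains a neighbourhood of $y$ in $V^L$. So the invariants vanishing on $V^L$ form the ideal $\mathfrak p_y$.

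Thus every complex zero of $\mathfrak a$ is a zero of some $\mathfrak p_y\supset\mathfrak a$. The Nullstellensatz finishes the proof. ∎

### 3.2. Boundary points

Fix a principal isotropy group $H$ with normalizer $N$. Put
$$U=V^H,\qquad \mathfrak z=\mathfrak h^H,\qquad\Gamma=\text{the image of }N^0\text{ in }SO(U),\qquad B=\mathbb R[U]^\Gamma.$$
We record some basic facts.

* Every $K$-orbit meets $U$. Principal points are dense in $U$, because the nonprincipal points lie in the zero set of a nonzero invariant.
* The space $\mathfrak z$ is the Lie algebra of the centre of $H$, so $N^0$ acts trivially on it.
* By (T4), $R=B^{N/N^0}$. In particular $B$ is finite over $R$.
* The ring $B$ is factorial. Indeed, the compact connected group $\Gamma$ fixes every real irreducible factor of an invariant.

Let $y\in U$ be a *boundary point*, meaning that $\kappa(y)=1$. Write $L=K_y$, $E=E_y$ and $W=W_y$. The group $L$ is transitive on the unit sphere of $W$.

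We have $U=\mathfrak k^Hy\oplus E\oplus W^H$, so $E\oplus W^H$ is the normal space to $\Gamma y$ in $U$. Density of principal points forces $W^H\ne0$. Fix a unit vector $w_0\in W^H$. Its stabilizer in $L$ is principal and contains $H$, so it equals $H$.

Let $\mathfrak l_0$ be the kernel of $\mathfrak l\to\mathfrak{so}(W)$, and let $\bar{\mathfrak l}$ be an $L$-invariant complementary ideal. Then
$$\mathfrak z=\mathfrak z_y\oplus\bar{\mathfrak z},\qquad\mathfrak z_y=\mathfrak l_0^H,\qquad\bar{\mathfrak z}=(\mathfrak h\cap\bar{\mathfrak l})^H.$$
If $\dim W\ge2$, then $L$ is generated by $H$ and $\exp\bar{\mathfrak l}$, so $L$ fixes $\mathfrak z_y$ pointwise.

If $\bar{\mathfrak z}\ne0$, then by (T5) it is spanned by $z=\beta(w_0)$ in one of the following two situations.

* The algebra $\bar{\mathfrak l}$ is $\mathfrak{so}(3)$ on $\mathbb R^3$, and $\beta(w)=w\times(\cdot)$. Put $\epsilon=1$.
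* The algebra $\bar{\mathfrak l}$ is $\mathfrak u(m)$ on $\mathbb C^m$ or $\mathfrak{sp}(m)\oplus\mathfrak u(1)$ on $\mathbb H^m$, with $m\ge2$. Here $\beta(w)=|w|^2J-wiw^*$, where $J$ is right multiplication by $i$. Put $\epsilon=2$ and call $y$ *unitary*.

In both cases $\beta$ has degree $\epsilon$. It satisfies $\beta(lw_0)=\operatorname{Ad}_lz$ for all $l\in L$, because it is $L^0$-equivariant and $H$ fixes $w_0$ and $z$.

In the unitary case, $z=JQ$, where $Q$ is positive semidefinite, commutes with $J$, and has kernel $w_0\mathbb C$. The group $H$ sends $J$ to $\pm J$ and fixes $z$. Since $\operatorname{tr}(Jz)\ne0$, it fixes $J$. Therefore
$$J\in\mathfrak k^H\subset\operatorname{Lie}N,\qquad W^H=w_0\mathbb C.$$
So $\Gamma_y$ fixes $E$ and rotates the plane $W^H$, and $y$ is also a boundary point for $(\Gamma,U)$. The elements of $B$ vanishing on $E_y$ therefore form a homogeneous prime ideal of height one. Write it as $(f_y)$.

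Let $(f_1),\dots,(f_r)$ be the distinct ideals obtained from unitary points. Possibly $r=0$.

### 3.3. The polynomials $f_i$

**Lemma 6.** After rescaling, $f_i=g_i\bar g_i$, where $g_i\in\mathbb C[U]$ is a $\Gamma$-semi-invariant. The infinitesimal characters $\lambda_1,\dots,\lambda_r$ of the $g_i$ are linearly independent.

*Proof.* Let $y$ be unitary, and let $q>0$ be an eigenvalue of $Q$. Let $\chi$ be the weight of $\mathfrak z$ with $\chi(\mathfrak z_y)=0$ and $\chi(z)=iq$. A subscript $\chi$ denotes the weight space in a complexification. Since $Q\geq0$, the operator $J$ acts on $W_\chi\neq0$ as multiplication by $i$.

At a principal point $v\in U$, the algebra $\mathfrak z$ acts trivially on $\mathfrak h$ and on $\nu_v$. Hence $b\mapsto bv$ is an isomorphism $\mathfrak k_\chi\to V_\chi$. It follows that
$$\Delta(v)=\det(\mathfrak k_\chi\to V_\chi,\ b\mapsto bv)$$
is a nonzero $\Gamma$-semi-invariant polynomial on $U$. Its irreducible factors are semi-invariants because $\Gamma$ is connected.

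Restrict to points $v=u+w_0\tau$ with $u\in E$ and $\tau\in\mathbb C$. The map above sends $\mathfrak l_\chi$ to $W_\chi$ by $\tau$ times the isomorphism $b\mapsto bw_0$. The induced map $\mathfrak k_\chi/\mathfrak l_\chi\to V_\chi/W_\chi$ is invertible at $v=y$. Thus, in $\mathbb C[u,\tau,\bar\tau]$,
$$\Delta=\tau^{\dim W_\chi}e,\qquad e(y)\ne0.$$

Some irreducible factor $g\in\mathbb C[U]$ of $\Delta$ vanishes at $y$. Its restriction is $\tau^ke'$ with $k\ge1$ and $e'(y)\ne0$. Its character $\lambda$ therefore satisfies $\lambda(J)=ik\ne0$.

In particular $g$ and $\bar g$ are not proportional, so $g\bar g$ is irreducible over $\mathbb R$. It is invariant and vanishes on $E$. Hence it generates $(f_y)$.

Now choose a unitary point $y_i$ for each $f_i$, with corresponding element $J_i$. For $j\ne i$, the polynomial $g_j$ does not vanish identically on $E_{y_i}$, which $\exp(\mathbb RJ_i)$ fixes pointwise. So $\lambda_j(J_i)=0$, whereas $\lambda_i(J_i)\ne0$. ∎

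**Lemma 7.** The sequence $f_1,\dots,f_r$ extends to a homogeneous system of parameters $f_1,\dots,f_n$ of $B$. If $r=n$ or $n=2$, it can be extended so that $B=\mathbb R[f_1,\dots,f_n]$.

*Proof.* Invariant fields on $U$ preserve each ideal $(f_i)$. For $i\ne j$, the invariant $\langle\nabla f_i,\nabla f_j\rangle$ is therefore divisible by $f_if_j$. Comparing degrees gives
$$\langle\nabla f_i,\nabla f_j\rangle=0.\tag{2}$$

Apply Lemma 5 to $(\Gamma,U)$. Any minimal prime of $(f_1,\dots,f_r)$ is the ideal of a stratum. Choose a point $y$ of this stratum near which the vanishing orders of all the $f_i$ are constant along the stratum.

The initial forms of the $f_i$ at $y$ are then invariant under translations tangent to the stratum. So they are nonconstant $\Gamma_y$-invariant polynomials on its normal space $W'$. By (2), their gradients are pairwise orthogonal. At a generic point of $W'$ these gradients are nonzero and normal to the orbit. Thus $r\le\dim W'/\Gamma_y$, and the right side is the height of the prime. This proves the first assertion.

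*Suppose $r=n$.* The $g_i$ have no common real zero except $0$. Let $T$ be the connected centre of $\Gamma$. The $\lambda_i$ remain independent on $\mathfrak t$.

Let $U_i\subset U$ be the subspace annihilated by $\ker(\lambda_i|_{\mathfrak t})$. Each $g_j$ with $j\ne i$ vanishes on $U_i$, so $g_i$ has no zero on $U_i\setminus0$. It has nonzero winding number along the orbits of a suitable circle in $T$. This forces $\dim U_i\le2$, since otherwise $U_i\setminus0$ is simply connected.

On any irreducible $T$-submodule of $U$, some $g_i$ is not identically zero. The weight of that submodule is then a nonzero multiple of $\lambda_i$, so the submodule lies in $U_i$. Hence $\dim U\le2n$.

Since $\dim T\ge n$, the group $T$ is a maximal torus of $SO(U)=SO(2n)$, and $\Gamma=T$. Thus $B=\mathbb R[|z_1|^2,\dots,|z_n|^2]$, and the $f_i$ are these generators up to scale.

*Suppose $n=2$ and $r\le1$.* By (T6), $B$ is a polynomial ring, which settles the case $r=0$. If $r=1$, the reflection group has $k\ge1$ mirrors. In a complex coordinate $\tau$ on the plane,
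$$B=\mathbb R[p_1,p_2],\qquad p_1=|\tau|^2,\quad p_2=\operatorname{Re}\tau^k.$$
Boundary strata lie on the mirrors, so $f_1$ is an irreducible factor of $p_1^k-p_2^2$. If $k=1$ or $k$ is even, every such factor belongs to a pair of homogeneous generators.

If $k\ge3$ is odd, there is only one quadratic invariant up to scale, so $U$ is irreducible. Also $-1\notin\Gamma$, since $p_2$ has odd degree. A central circle in an irreducible representation contains $-1$, so $\Gamma$ is semisimple. This contradicts $\lambda_1\ne0$. ∎

### 3.4. The kernel of the anchor

Let $\mathfrak z_i$ be the intersection of the $\mathfrak z_y$ over all unitary $y$ with $(f_y)=(f_i)$. Define
$$\begin{aligned}Z^\circ&=\{\zeta\in B\otimes\mathfrak z:\ \zeta(E_y)\subset\mathfrak z_y\text{ for all unitary }y\}\\&=\ker\Big(B\otimes\mathfrak z\to\bigoplus_{i=1}^r(B/f_i)\otimes(\mathfrak z/\mathfrak z_i)\Big).\end{aligned}\tag{3}$$
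The first description shows that $N$ preserves $Z^\circ$.

**Lemma 8.** Restriction to $U$ identifies $Z=\ker(\rho:\mathcal A\to\mathcal T)$ with $(Z^\circ)^N$.

*Proof.* Restriction is injective because $KU=V$. If $a\in Z$, then $a(v)\in\mathfrak h\cap\mathfrak k^H=\mathfrak z$ at principal points of $U$, and hence on all of $U$. At a unitary point, the values of $a$ on $E_y$ are $L$-fixed. Since $z$ is not $L$-fixed, these values lie in $\mathfrak z_y$. Thus $Z\subset(Z^\circ)^N$.

Every $\zeta\in(\mathbb R[U]\otimes\mathfrak z)^N$ defines a smooth equivariant map $\tilde\zeta$ on the principal part of $V$, by $\tilde\zeta(kv)=\operatorname{Ad}_k\zeta(v)$. Let $Z'$ be the $R$-module of those $\zeta$ for which $\tilde\zeta$ extends smoothly to $\{\kappa\le1\}$. We prove that $(Z^\circ)^N\subset Z'=Z$.

*Smoothness at boundary points.* Let $\zeta\in(Z^\circ)^N$ and let $y\in U$ be a boundary point. It suffices to extend $\tilde\zeta$ smoothly on the slice at $y$. If $\dim W=1$, the slice lies in $U$, and $\zeta$ itself is the extension.

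Otherwise write
$$\zeta(u+tw_0)=\zeta_0(u,t)+\phi(u,t)z\qquad(u\in E,\ t\in\mathbb R),$$
where $\zeta_0$ takes values in $\mathfrak z_y$. The last term is absent if $\bar{\mathfrak z}=0$.

Some element of $L$ sends $w_0$ to $-w_0$, and any such element normalizes $H$. Equivariance shows that $\zeta_0$ is even in $t$ and that $\phi(u,-t)=(-1)^\epsilon\phi(u,t)$. When $\epsilon=2$, (3) also gives $\phi(u,0)=0$. Hence
$$\tilde\zeta(u+w)=\zeta_0(u,|w|)+\phi(u,|w|)\,|w|^{-\epsilon}\beta(w)$$
is polynomial on the slice.

*Polynomiality.* Let $\zeta\in Z'$. Choose $a_1,\dots,a_k\in\mathcal A$ whose values at one principal point of $U$ form a basis of $\mathfrak k^H$. They exist by polynomial approximation on the orbit followed by averaging. For an invariant inner product on $\mathfrak k$, the functions $\langle\zeta,a_j\rangle$ belong to $R$ by (T4). Cramer's rule now shows that $\tilde\zeta$ is rational.

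Let $h\in S$ be its reduced denominator, so that $f\tilde\zeta$ is polynomial exactly when $h\mid f$. Then $h$ is $K$-invariant up to sign, and $h^2\zeta\in Z$. If $\tilde\zeta$ is smooth at $y$, Taylor expansion and faithful flatness of completion show that it is regular at $y$. So $h(y)\ne0$ whenever $\kappa(y)\le1$.

Apply this to generators of the finitely generated module $Z'/Z$. Its annihilator $\mathfrak a$ has no zero in $\{\kappa\le1\}$.

Differentiation along $Y\in\mathcal T$ preserves both $Z'$ and $Z$. The identity $Y(f)\zeta=Y(f\zeta)-fY(\zeta)$ then shows that $\mathfrak a$ is $\mathcal T$-stable. By Lemma 5, it lies in no prime of height at most one.

For any of the denominators $h$ above, $\mathfrak a\subset hS$, and so $\mathfrak a^2\subset h^2R$. By Krull's principal ideal theorem, $h$ is constant. Thus $Z'=Z$. ∎

**Lemma 9.** If $n\ge2$, the graded module $H^2_{\mathfrak m}(Z)$ vanishes in positive degrees. If also $r=0$, it vanishes in degree zero.

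*Proof.* By Lemma 8, $Z$ is a direct summand of $Z^\circ$ over $R$, so it suffices to treat $Z^\circ$.

Let $P=\mathbb R[f_1,\dots,f_n]$ be as in Lemma 7. Define $Z_P$ by the kernel in (3), with $P$ in place of $B$. Since $B$ is Cohen–Macaulay, it is free over $P$. Consequently
$$Z^\circ=B\otimes_PZ_P,\qquad H^2_{\mathfrak m}(Z^\circ)=B\otimes_PH^2_{P_+}(Z_P).$$

Suppose first that $n\ge3$ and $r<n$. Put $P'=\mathbb R[f_1,\dots,f_{n-1}]$, so that $Z_P=Z_{P'}[f_n]$. The module $Z_{P'}$ is the kernel of a map from a module of depth at least $2$ to one of depth at least $1$. So it has depth at least $2$. Therefore $Z_P$ has depth at least $3$, and its $H^2$ vanishes.

In the remaining cases, Lemma 7 lets us take $B=P$. The module $Z_P$ is $\mathbb Z^n$-graded by the monomials in the $f_i$, with
$$(Z_P)_\alpha=\bigcap_{i\le r,\ \alpha_i=0}\mathfrak z_i\qquad(\alpha\in\mathbb N^n),$$
where an empty intersection is $\mathfrak z$. If $\alpha_i\ge1$, multiplication by $f_i$ maps degree $\alpha$ bijectively onto degree $\alpha+e_i$. Inverting $f_i$ therefore changes no term of the Čech complex on the other variables in that degree. So the Čech complex on $f_1,\dots,f_n$ is acyclic in degree $\alpha$.

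Every multidegree of positive total degree has some $\alpha_i\ge1$, which proves the first assertion. If $r=0$, the only remaining case is $n=2$ with $Z_P$ free on generators of degree zero. Then $H^2$ lies in negative degrees. ∎

### 3.5. Proof of Theorem 4

If $\dim V\le1$, then $\eta=0$.

Suppose $n=1$ and $\dim V\geq2$, so that $K^0$ is transitive on the unit sphere. The vector $\eta(w_0)$ is orthogonal to $w_0$ and fixed by its stabilizer. By (T5),
$$\eta(w)=|w|^{d-1}wq,$$
with $q$ an imaginary scalar in the division algebra listed in the table. We may assume $q\ne0$. Then $d$ is odd, because $\eta$ is polynomial.

For $U(m)$ and $Sp(m)U(1)$, the map $w\mapsto wq$ comes from $\mathfrak k$. For $Sp(m)$ and $SU(m)$ we have $|w|^2wq=b(w)w$, where respectively
$$b(w)=wqw^*,\qquad b(w)=\frac{q}{m-1}\,(m\,ww^*-|w|^2).$$
Averaging over $K$ gives $\eta\in\rho(\mathcal A)$ when $d\ge2$. Condition $(*)$ excludes $Sp(m)$ and $SU(m)$, so it gives the conclusion for $d=1$ too.

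Now let $n\ge2$. Let $\mathcal P\subset\mathcal T$ be the submodule of fields that are smoothly inner on $V\setminus0$, and let $\mathfrak a$ be the annihilator of $\mathcal P/\rho(\mathcal A)$. For $Y\in\mathcal T$ we have $[Y,\rho(a)]=\rho(Y(a))$. So brackets with $\mathcal T$ preserve both modules, and $\mathfrak a$ is $\mathcal T$-stable.

Let $\theta\in\mathcal P$ and $y\ne0$. Faithful flatness of completion gives $p\in S$ with $p(y)\ne0$ and $p\theta\in\rho(S\otimes\mathfrak k)$. The $K$-average of $p^2$ is positive at $y$ and multiplies $\theta$ into $\rho(\mathcal A)$. As $\mathcal P$ is finitely generated, $\mathfrak a$ has no real zero other than $0$. By Lemma 5 it contains a power of $\mathfrak m$. Thus
$$[\eta]\in H^0_{\mathfrak m}(\mathcal T/\rho\mathcal A).$$

Next choose homogeneous $h_1,h_2\in\mathfrak m$ generating an ideal of height two. Their greatest common divisor $h$ in $S$ is invariant up to sign, and $(h_1^2,h_2^2)\subset h^2R$. So $h$ is constant. Thus $h_1,h_2$ is a regular sequence on $S$, and hence on the direct summand $\mathcal A$ of $S\otimes\mathfrak k$. This gives $H^1_{\mathfrak m}(\mathcal A)=0$. Also $H^0_{\mathfrak m}(\mathcal T)=0$, since $\mathcal T$ is torsion-free.

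The long exact sequences of local cohomology now give injections
$$H^0_{\mathfrak m}(\mathcal T/\rho\mathcal A)\hookrightarrow H^1_{\mathfrak m}(\rho\mathcal A)\hookrightarrow H^2_{\mathfrak m}(Z).$$
The image of $[\eta]$ has degree $d-1$, so it vanishes for $d\ge2$ by Lemma 9. Under $(*)$ there are no unitary points, so it also vanishes for $d=1$. ∎

## 4. Proofs of Theorems 1 and 2

### Reduction to a slice

Use (T1) at $x$, with $K=G_x$. In this model a field is inner exactly when its $D$-component has the form $a(b,o)b$, with $a$ smooth and $\mathfrak k$-valued.

Let $(\xi,v)$ be multiplicative. Since $\xi$ projects to $v$ under both source and target, its $K$-component gives a smooth $\mathfrak k$-valued function $c$ with
$$v^D(kb,o)=k\,v^D(b,o_0)+c(k,b,o)\,kb.$$
Replace $b$ by $k^{-1}b$ and integrate over $K$. This shows that $v$ differs by an inner field from the invariant field
$$\eta(b)=\int_Kk\,v^D(k^{-1}b,o_0)\,dk.$$

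If $(\xi,v)\in\ker\pi_*$, the vector $\eta(0)\in E_x$ annihilates all invariant linear functions, so $\eta(0)=0$. Thus $v$ is tangent to the orbit at $x$. As $x$ was arbitrary, $\ker\pi_*$ consists exactly of the multiplicative fields with $v$ tangent to all orbits.

For such a field, $d\eta(0)w=\lim_{t\to0}\eta(tw)/t$ lies in $\mathfrak kw$. So $d\eta(0)\in\mathfrak v_x$. The inner fields vanishing at $x$ have as normal linearizations exactly the elements of $\bar{\mathfrak g}_x$. Hence the residue is well defined and equals $[d\eta(0)]\in\mathfrak c_x$. It vanishes if and only if $v$ has the 1-jet of an inner field at $x$.

### Proof of Theorem 1(a)

Necessity is clear. Suppose that $v$ is inner to first order. We show that $v$ is inner, by induction on $\max_x\dim W_x$ over all proper groupoids.

Fix $x$ and take $\eta$ as above, on a ball in $E\oplus W=\nu_x$. It is inner to first order, so it takes values in $W$. If $W=0$ it vanishes, which starts the induction. In general write its Taylor series at $0$ as
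$$\sum_{\alpha,d}u^\alpha\eta_{\alpha,d}(w),$$
where $\eta_{\alpha,d}$ is an invariant polynomial field on $W$, homogeneous of degree $d$.

Each $\eta_{\alpha,d}$ is inner to first order on $W$. To see this, note that at each $w$ the condition says that a 1-jet lies in a fixed linear subspace. It holds for the fields $\eta(u,\cdot)$, and therefore for $\eta_\alpha=\frac1{\alpha!}\partial_u^\alpha\eta(0,\cdot)$. It is preserved by dilations and by $C^1$ limits. By induction on $d$, it holds for
$$\eta_{\alpha,d}(w)=\lim_{t\to0}t^{-d}\Big(\eta_\alpha-\sum_{j<d}\eta_{\alpha,j}\Big)(tw).$$

For $d\le1$, the condition at $w=0$ says that $\eta_{\alpha,d}$ is zero or comes from $\mathfrak k$.

For $d\ge2$, consider the groupoid $K\ltimes(W\setminus0)$. At each of its points $y$ the radial direction is fixed, so $\dim W_y<\dim W$. By the induction hypothesis, $\eta_{\alpha,d}$ is inner on $W\setminus0$. By Theorem 4, it equals $\rho(a_{\alpha,d})$ for a polynomial $a_{\alpha,d}$, homogeneous of degree $d-1$.

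Summing these gives a formal solution of $\rho(a)=\eta$ at $0$. So $v$ is formally inner at every point $x\in M$. In the models (T1), the inner fields are generated by finitely many polynomial fields. By (T3), $v$ is locally inner. A partition of unity gives $v=\rho(a)$ globally.

The last step is the averaging argument of [CMS]. The multiplicative field $\xi'=\xi-\delta(a)$ has zero base field. Thus $c(g)=\xi'(g)g^{-1}\in\mathfrak g_{t(g)}$ satisfies $c(gh)=c(g)+\operatorname{Ad}_gc(h)$. Put $b(x)=\int_{t^{-1}(x)}c$, using a normalized Haar system with a cutoff. Then $b$ is a smooth section of $A$ with $\rho(b)=0$, and
$$c(g)=b(t(g))-\operatorname{Ad}_gb(s(g)).$$
This says that $\xi'=\delta(b)$. ∎

### Proof of Theorem 1(b) and (c)

Exactness follows from (a) and the description of the residue above.

Let $J\in\mathfrak v_x$. We transfer it to $G$ by the construction used in [MHV]. Put $\mathcal B=s^{-1}(D\times\{o_0\})$. The target map makes $\mathcal B$ a principal $K$-bundle over a saturated neighbourhood of $x$. Over that neighbourhood, $G$ is $(\mathcal B\times_D\mathcal B)/K$.

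Lift $b\mapsto Jb$ along the submersion $s$ to a $K$-invariant field $\theta$ on $\mathcal B$. Then $(\theta,\theta)$ descends to a multiplicative field, whose base field $v$ is tangent to the orbits. Along the units over $D\times\{o_0\}$, the difference $\theta-Jb$ is a smooth section of $A$. Hence $v^D(b,o_0)=Jb+a(b)b$ with $a$ smooth, and $\operatorname{res}_x(v)=[J]$. Multiplying by an invariant cutoff function makes the field global.

This proves (b). Part (c) follows from (b) and the surjectivity of $\pi_*$. ∎

### Proof of Theorem 2

(a) Condition $(*)$ passes to $G_x\ltimes W_x$ and to $G_x\ltimes(W_x\setminus0)$, because their normal representations occur in $G$ up to trivial summands. Repeat the proof of Theorem 1(a) with "tangent to the orbits" in place of "inner to first order". The only change is that the terms with $d=1$ are treated like those with $d\ge2$, using the last sentence of Theorem 4.

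If the isotropy algebras are abelian, then $\kappa(x)=1$ forces $\dim W_x\le2$, so $(*)$ holds.

(b) Let
$$K=\{(k_1,\dots,k_r)\in U(2)^r:\ \textstyle\prod_j\det k_j=1\}$$
act on $(\mathbb C^2)^r$. The orbits are products of spheres, so $X=[0,\infty)^r$ and $\kappa(0)=r$.

For $y\ne0$, the space $W_y$ is the sum of the factors in which $y$ vanishes. The group $K_y$ acts on it through the full product of the corresponding groups $U(2)$. Every skew endomorphism commuting with this product lies in its Lie algebra. So $\mathfrak c_y=0$.

If $r=1$, then $\mathfrak c_0\cong\mathfrak{sp}(1)$, given by right multiplications on $\mathbb H$. If $r\ge2$, then $\mathfrak v_0=(i\mathbb R)^r$, which meets $\mathfrak k$ in a hyperplane, so $\mathfrak c_0\cong\mathbb R$. ∎

By Theorem 1(b), the kernel of $\mathfrak X([M/G])\to\mathfrak X^\infty(X)$ in these examples is exactly $\mathfrak c_0$.

## 5. Proof of Theorem 3

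**Lemma 10.** There are $\Theta_j\in\mathfrak X^\infty(X')$ and $c_j\in C^\infty(I\times X)$, with the supports of the $c_j$ locally finite, such that
$$\partial_t(h\circ F)=\sum_jc_j\cdot(\Theta_jh)\circ F\qquad\text{for all }h\in C^\infty(X').\tag{4}$$

*Proof.* By a partition of unity, it suffices to work near one point. Use local models $\mathbb R^{1+p}\times C$ for $I\times X$ and $\mathbb R^q\times C'$ for $X'$, where $C=W/K$ and $C'=W'/K'$. The hypothesis gives $\dim C=\dim C'$. Write $F=(F',F'')$ and put
$$\hat F(t,u,c)=(t,u,F''(t,u,c))\in\mathbb R^{1+p}\times C'.$$

We first show that $\hat F$ is a local diffeomorphism, a variant of the inverse function theorem in [S2]. Embed $C$ and $C'$ by minimal systems of homogeneous invariants. The ambient spaces are then the Zariski tangent spaces at the vertices. By (T2) and normal transversality, $\hat F$ extends to a local diffeomorphism of the ambient spaces.

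Near the base point, the image of $\hat F$ is therefore closed. Since $\hat F$ preserves codimensions of strata, the image meets the principal stratum in an open subset that accumulates at the base point. The principal stratum of the quotient of a small ball is connected and dense. So the image contains a neighbourhood of the base point.

Thus $\hat F$ is a local diffeomorphism. It preserves strata, since these are the components of the level sets of $\kappa$.

The derivation $\hat F_*\partial_t-\partial_t$ preserves strata and annihilates $t$ and $u$. By (T2), it is locally induced by a finite sum $\sum b_j\eta_j$. Here the $\eta_j$ are invariant polynomial fields on $W'$, and the $b_j$ are smooth on $\mathbb R^{1+p}\times C'$. The chain rule gives
$$\partial_t(h\circ F)=\sum_k\partial_tF'_k\cdot(\partial_kh)\circ F+\sum_j(b_j\circ\hat F)\cdot(\eta_jh)\circ F.$$
Cutting off the fields $\partial_k$ and $\eta_j$ gives (4) near the chosen point. ∎

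We integrate (4) by gluing local flows, in the spirit of Hepworth's flows on stacks [He]. The construction uses only (4), so (a) and (b) hold for every homotopy that satisfies it.

**Proof of (a).** After pulling $G$ back to an open cover of $M$, we may assume that $\psi$ is a groupoid morphism. Lift each $\Theta_j$ to $(\xi_j,v_j)\in\mathfrak X_m(G')$. For $m\in M$ consider the time-dependent multiplicative field
$$(\xi^m_t,v^m_t)=\sum_jc_j(t,\pi(m))\,(\xi_j,v_j).$$
It depends smoothly on $m$, and only on the orbit of $m$. Its flow has two properties.

1. A trajectory of $v^m$ that lies over $\gamma_m(t)=F(t,\pi(m))$ at one time does so throughout its domain. Indeed, by (4), its projection and $\gamma_m$ solve the same equation. In a local embedding by invariants, (T2) makes this an ordinary differential equation with smooth coefficients.
2. An arrow flows under $\xi^m$ for as long as its source and target flow under $v^m$, because $G'$ is proper. This flow respects composition.

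A *chain* $\sigma$ consists of finitely many times $t_1,\dots,t_k$, moving strictly away from $0$ in one direction, and local sections $\sigma_1,\dots,\sigma_k$ of the source map of $G'$. It defines broken trajectories: start at $\psi(m)$, follow $v^m$, and at time $t_i$ jump along the arrow given by $\sigma_i$.

Let $\Omega_\sigma\subset I\times M$ be the set of $(t,m)$, with $t$ strictly beyond $t_k$, for which this trajectory is defined up to time $t$. For the empty chain, any $t$ is allowed. The set $\Omega_\sigma$ is open, and the endpoint $\Psi_\sigma(t,m)\in M'$ is smooth on it.

These sets cover $I\times M$. By property 1, $\gamma_m$ lifts to a trajectory near each time. Finitely many such lifts cover a compact time interval, and consecutive lifts are joined by arrows. Each such arrow extends to a local section. Choose a countable subcover that includes the empty chain.

Let $g:m\to m'$ be an arrow, with $(t,m)\in\Omega_\sigma$ and $(t,m')\in\Omega_{\sigma'}$. Start with $\psi(g)$ and follow $\xi^m=\xi^{m'}$. At each jump of $\sigma$, compose on the right with the inverse of the jump arrow. At each jump of $\sigma'$, compose on the left with the jump arrow.

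By property 2, this produces an arrow
$$\Psi_\sigma(t,m)\longrightarrow\Psi_{\sigma'}(t,m').$$
It is smooth in $(t,g)$ and respects composition. We have thus defined a morphism to $G'$ from the pullback of $I\times G$ to the cover, and hence a morphism of stacks $\Psi$. It induces $F$ by property 1, and it restricts to $\psi$ at $t=0$.

**Proof of (b).** If $M'\to X'$ is proper, property 1 confines each unbroken trajectory to a compact set over any compact time interval. So $\Omega_\varnothing=I\times M$, and no cover is needed.

**Proof of (c).** Freeze the parameter $m$. Transport along a chain then identifies the isotropy group and normal representation at $\psi(m)$ with those at $\Psi_\sigma(t,m)$.

The differentials of the invariant functions $c_j(t,\cdot)$ vanish on $W_m$. Varying the parameter therefore contributes nothing to the derivative in these directions. Hence $\Psi_t$ is an isomorphism on isotropy groups and on the summands $W_m$. On $E_m$ it induces the differential of $F_t$ along the stratum, which is also an isomorphism.

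A morphism that induces a homeomorphism of orbit spaces and isomorphisms of isotropy groups and normal representations is a Morita equivalence [dH, Theorem 4.3.1]. ∎

**Remarks.** The properness hypothesis in (b) cannot simply be dropped. Take $G=G'$ to be the Čech groupoid of the cover $\{(-\infty,1),(-1,\infty)\}$ of $\mathbb R$, with $\psi=\mathrm{id}$ and $F_t(x)=x+t$. A strict lift would lift the path $t\mapsto t$ inside a single member of the cover.

Lifts need not be unique up to natural transformation, contrary to the last sentence of [MHV, Theorem C]. On $Sp(1)\ltimes\mathbb H$, the automorphisms $(k,w)\mapsto(k,we^{it})$ all cover the identity. A smooth natural transformation from the identity would give $\sigma(w)w=we^{it}$. Differentiating at $0$ shows that this forces $e^{it}=\pm1$.
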